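\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}

\title[A short proof for the trace-class special unitary group]{A short proof that the trace-class special unitary group is extremely amenable and not L\'evy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Cacciatori, Shioya,
Ursino and Yokota that the trace-class special unitary group is
extremely amenable without being a L\'evy group. Extreme amenability
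comes from one matrix identity, which writes an element of $\SU(k)$ as
a product of $2k$ quarter turns involving an arbitrary auxiliary unit
vector. When this vector is chosen at random, Wirtinger's inequality on
a torus shows that the quarter turns almost cancel in pairs. This
replaces the highest-weight and spectral analysis of the original proof.
For the failure of the L\'evy property, we shorten the original argument
and improve its constant.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A topological group is \emph{extremely amenable} if it fixes a point
whenever it acts continuously on a nonempty compact Hausdorff space.
The first nontrivial example is due to Herer and Christensen
\cite{HererChristensen}. Many natural examples come from the method of
Gromov and Milman \cite{GromovMilman}, in which the group is approximated
by compact subgroups whose Haar measures concentrate. Groups admitting
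such an approximation are called \emph{L\'evy groups}; see \cite{Pestov}.
Farah and Solecki \cite{FarahSolecki} showed that a group approximated
by compact subgroups can be extremely amenable without being L\'evy.

This note concerns a classical group with the same behavior. Let $H$ be
a complex Hilbert space with orthonormal basis $e_1,e_2,\dots$, and let
$S_1(H)$ be the trace class, normed by $\|T\|_{S_1}:=\Tr|T|$. We study
the groups
\[
\begin{aligned}
  \U_1(H)&:=\{U\in\U(H)\mid U-I\in S_1(H)\},\\
  \SU_1(H)&:=\{U\in\U_1(H)\mid \det\nolimits_F U=1\},
\end{aligned}
\]
topologized by the bi-invariant metric $d_1(U,V):=\|U-V\|_{S_1}$.
Through the Fredholm determinant $\det_F$, the first group acts without
fixed points on the unit circle $\T$. For the second, Pestov
\cite[\S5.2, Question~7]{Pestov2005} raised the questions of extreme
amenability and of the L\'evy property. Cacciatori, Shioya, Ursino and
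Yokota recently answered both.

\begin{thm}[{\cite[Theorem~1]{CSUY}}]\label{thm:extreme}
Every continuous action of $(\SU_1(H),d_1)$ on a nonempty compact
Hausdorff space has a fixed point.
\end{thm}

\begin{thm}[{\cite[Theorem~2]{CSUY}}]\label{thm:not-levy}
If $G\ne\{I\}$ is any subgroup of $\U_1(H)$, topologized by $d_1$, then
$G$ is not a L\'evy group. This applies to $G=\SU_1(H)$.
\end{thm}

We prove both theorems without using any result of \cite{CSUY}. Our main
contribution is the proof of Theorem~\ref{thm:extreme}.

\paragraph{Relation to earlier work.}
To our knowledge, the only previous proof of Theorem~\ref{thm:extreme}
is that of \cite{CSUY}. It establishes a spectral gap on $\SU(n)$
relative to $\SU(k)$ by means of a Casimir-type operator, highest weights
and the Peter--Weyl theorem. It then bounds the corresponding energy by
duality, passes from smooth to Lipschitz functions by Sobolev
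approximation, and passes from Lipschitz to uniformly continuous
functions by infimal convolution. None of these steps is needed here.
We do retain the idea of coupling the first $k$ coordinates to the many
remaining ones: our quarter turns are exponentials of the transverse
directions of \cite{CSUY}.

The combination of an invariant measure, concentration and Fubini's
theorem goes back to Glasner, Tsirelson and Weiss
\cite[Theorem~1.1]{GTW}. They apply it to Haar measures, and Pestov
\cite[Theorem~5.7]{Pestov2010} applies it to concentrating measures that
converge to invariance. We apply it to measures carried by plane
rotations, and an algebraic factorization takes the place of convergence
to invariance. The $2\times2$ identity behind this factorization is
familiar from Whitehead's lemma and the Steinberg relations; see
\cite{Milnor}.

For Theorem~\ref{thm:not-levy} we follow the strategy of \cite{CSUY},
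namely reduction to finite dimensions and the use of random trace
functions. Only the last step is new. A first-moment estimate replaces
the symmetrization and the two tail bounds used there, and raises the
lower bound on the concentration function from $3/128$ to $1/28$.

\medskip
The proof of Theorem~\ref{thm:extreme} can be summarized as follows.
For orthonormal vectors $v,w$, let $R_v(w)$ be the quarter turn taking
$w$ to $v$. If $h\in\SU(k)$ has orthonormal eigenvectors
$v_1,\dots,v_k\in\mathbb C^k$ with eigenvalues $z_1,\dots,z_k$, then
\begin{equation}\label{eq:factorization}
  h=\prod_{j=1}^k R_{v_j}(w)\,R_{v_j}(z_jw)^{-1}
  \qquad\text{for every unit vector }w\perp\mathbb C^k.
\end{equation}
Since $R_v(w)-I$ has rank two, the map $w\mapsto R_v(w)$ is Lipschitz
for the trace norm, with a constant independent of the dimension.
For a random $w$ in high dimension, a given observable therefore takes
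nearly the same value at $R_{v_j}(w)$ and at $R_{v_j}(z_jw)$. So each
factor in \eqref{eq:factorization} is almost trivial on average, whereas
the product $h$ does not depend on $w$.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:nonlevy}
and~\ref{sec:extreme} prove Theorems~\ref{thm:not-levy}
and~\ref{thm:extreme}, respectively, and can be read in either order.

\section{Preliminaries and approximation by matrix groups}
\label{sec:prelim}

Let $(Y,d)$ be a compact metric space with a Borel probability measure
$\sigma$, and let $B_r$ denote the open $r$-neighborhood of a Borel set
$B\subset Y$. The \emph{concentration function} is
\[
  \alpha_Y(r):=\sup\{1-\sigma(B_r)\mid \sigma(B)\ge1/2\},\qquad r>0.
\]
A group with a compatible bi-invariant metric is a \emph{L\'evy group}
if some upward directed family $(K_i)$ of compact subgroups has dense
union and satisfies $\alpha_{K_i}(r)\to0$ for all $r>0$. Here each $K_i$
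carries the restricted metric and its Haar probability measure. Any two
compatible bi-invariant metrics are uniformly equivalent, so the choice
of metric is immaterial.

Suppose that $F:Y\to[0,1]$ is continuous and that
$|F(y)-F(y')|\le\varepsilon$ whenever $d(y,y')<r$. Let $M$ be a median
of $F$, so that $\{F\le M\}$ and $\{F\ge M\}$ both have measure at least
$1/2$. On the intersection of the $r$-neighborhoods of these two sets we
have $|F-M|\le\varepsilon$, and elsewhere $|F-M|\le1$. This gives the
standard estimate
\begin{equation}\label{eq:median}
  \int_Y|F-M|\,d\sigma\le\varepsilon+2\alpha_Y(r).
\end{equation}

For $v,w\in H$ we write $vw^*$ for the operator
$\xi\mapsto\langle\xi,w\rangle v$, whose trace norm is $\|v\|\,\|w\|$.
We identify $\mathbb C^n$ with the span of $e_1,\dots,e_n$, and we embed
$\SU(n)$ in $\SU_1(H)$ by letting it act trivially on
$(\mathbb C^n)^\perp$. The next lemma is known
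\cite[Remark~4.1.12]{Pestov}; we include a proof for completeness.

\begin{lem}\label{lem:density}
The subgroup $G_0:=\bigcup_{n\ge2}\SU(n)$ is dense in $\SU_1(H)$.
\end{lem}

\begin{proof}
Let $U\in\SU_1(H)$. Since $U-I$ is compact and normal, $U$ has an
orthonormal eigenbasis. Its eigenvalues $e^{\ii\theta_j}$, with
$|\theta_j|\le\pi$, satisfy
$\sum_j|\theta_j|\le\frac\pi2\|U-I\|_{S_1}$. As $\det_FU=1$, we can
change $\theta_1$ by a multiple of $2\pi$ so that $\sum_j\theta_j=0$.
Thus $U=e^{\ii T}$ with $T\in S_1(H)$ self-adjoint and $\Tr T=0$.

Let $P_n$ be the orthogonal projection onto $\mathbb C^n$, and put
$T_n:=P_nTP_n-\Tr(P_nTP_n)P_1$. Then $e^{\ii T_n}\in\SU(n)$, and
$T_n\to T$ in trace norm because $P_nTP_n\to T$ in trace norm. Finally,
\[
  \|e^{\ii T}-e^{\ii T_n}\|_{S_1}
  =\Bigl\|\int_0^1e^{\ii sT}(T-T_n)e^{\ii(1-s)T_n}\,ds\Bigr\|_{S_1}
  \le\|T-T_n\|_{S_1}.\qedhere
\]
\end{proof}

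\section{Non-concentration on compact subgroups}\label{sec:nonlevy}

In this section $K\ne\{I\}$ is a compact subgroup of $(\U_1(H),d_1)$,
and $\mu_K$ is its Haar probability measure.

\subsection{Reduction to finite dimensions}

The following observation and its proof are from \cite{CSUY}.

\begin{lem}\label{lem:support}
There is a $K$-invariant subspace $E\subset H$ with
$1\le\dim E<\infty$ such that $K$ acts trivially on $E^\perp$ and
$\int_KU|_E\,d\mu_K(U)=0$.
\end{lem}

\begin{proof}
As for any unitary representation of a compact group, the average
$P:=\int_KU\,d\mu_K(U)$ is the orthogonal projection onto the $K$-fixed
vectors. The projection $I-P=\int_K(I-U)\,d\mu_K(U)$ is the integral of
a continuous $S_1(H)$-valued function. It is therefore of trace class,
hence of finite rank. It is nonzero because $K\ne\{I\}$. Take $E$ to be
its range.
\end{proof}

\subsection{Two moments of the trace}

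\begin{lem}\label{lem:moments}
If $W$ is Haar distributed in $\U(N)$, $N\ge1$, and
$Z:=\operatorname{Re}\Tr W$, then $\E|Z|\ge\sqrt2/\pi$ and $\E Z^4\le2$.
\end{lem}

\begin{proof}
The representation $\mathbb C^N$ is irreducible. Its tensor square is
the sum of the symmetric and exterior squares, which are irreducible and
inequivalent, except that the latter vanishes for $N=1$. Orthogonality
of characters gives the well-known relations $\E|\Tr W|^2=1$ and
$\E|\Tr W|^4\le2$. In particular $\E Z^4\le2$. By H\"older's inequality,
$1\le(\E|\Tr W|)^2\,\E|\Tr W|^4$, so $\E|\Tr W|\ge1/\sqrt2$. The law of
$\Tr W$ is rotation invariant, whence $\E|Z|=\frac2\pi\E|\Tr W|$.
\end{proof}

\subsection{The lower bound}

\begin{thm}\label{thm:uniform}
For every compact subgroup $K\ne\{I\}$ of $\U_1(H)$ we have
$\alpha_K(1/4)>1/28$.
\end{thm}

\begin{proof}
Write $\alpha:=\alpha_K(1/4)$. We claim that every $1$-Lipschitz
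function $f:K\to\mathbb R$ of mean zero satisfies
\begin{equation}\label{eq:first-moment}
  \|f\|_{L^1(\mu_K)}\le\tfrac14+2\alpha^{3/4}\|f\|_{L^4(\mu_K)}.
\end{equation}
Replacing $f$ by $-f$ if necessary, we may assume that $B:=\{f\le0\}$
has measure at least $1/2$. Then $\|f\|_{L^1}=2\int_{K\setminus B}f\,d\mu_K$,
since $f$ has mean zero. On $B_{1/4}\setminus B$ we have $f<1/4$, and
this set has measure at most $1/2$. The set $K\setminus B_{1/4}$ has
measure at most $\alpha$, and H\"older's inequality on it completes the
proof of \eqref{eq:first-moment}.

Take $E$ from Lemma~\ref{lem:support}. For $A\in\U(E)$, the function
$f_A(U):=\operatorname{Re}\Tr(A\,U|_E)$ has mean zero on $K$. It is
$1$-Lipschitz, because $|\Tr(AT)|\le\|T\|_{S_1}$ for every operator $T$
on $E$. If $A$ is Haar distributed in $\U(E)$, then so is $A\,U|_E$ for
each fixed $U$. Averaging \eqref{eq:first-moment} over $A$, we obtain
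from Fubini's theorem, Jensen's inequality and Lemma~\ref{lem:moments}
that
\[
  \frac{\sqrt2}{\pi}\le\E|Z|
  \le\frac14+2\alpha^{3/4}(\E Z^4)^{1/4}
  \le\frac14+2^{5/4}\alpha^{3/4}.
\]
Since $\sqrt2/\pi-1/4>1/5$, it follows that
$\alpha^3>1/20000>28^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:not-levy}]
Let $(K_i)$ be an upward directed family of compact subgroups with dense
union in $G\ne\{I\}$. Some member is nontrivial, and so are all larger
ones. By Theorem~\ref{thm:uniform}, $\alpha_{K_i}(1/4)$ does not tend
to zero.
\end{proof}

\section{Extreme amenability via quarter turns}\label{sec:extreme}

\subsection{The factorization}

For orthonormal $v,w\in H$, define
\[
  R_v(w):=I-vv^*-ww^*+vw^*-wv^*.
\]
This operator sends $w$ to $v$ and $v$ to $-w$, and it fixes
$\{v,w\}^\perp$ pointwise. It belongs to $\SU(n)$ when
$v,w\in\mathbb C^n$. If $w'$ is another unit vector orthogonal to $v$,
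then $R_v(w)-R_v(w')$ is the sum of the four operators
\[
  (w'-w)w'^*,\qquad w(w'-w)^*,\qquad v(w-w')^*,\qquad (w'-w)v^*.
\]
Each has trace norm $\|w-w'\|$, so
\begin{equation}\label{eq:lipschitz}
  d_1\bigl(R_v(w),R_v(w')\bigr)\le4\|w-w'\|.
\end{equation}

\begin{lem}\label{lem:factorization}
Let $h\in\SU(k)$, and let $v_1,\dots,v_k$ be an orthonormal basis of
$\mathbb C^k$ with $hv_j=z_jv_j$. Then \eqref{eq:factorization} holds.
\end{lem}

\begin{proof}
The $j$th factor $R_{v_j}(w)R_{v_j}(z_jw)^{-1}$ is the identity on
$\{v_j,w\}^\perp$. In the basis $(v_j,w)$ of the remaining plane, it is
\[
  \begin{pmatrix}0&1\\-1&0\end{pmatrix}
  \begin{pmatrix}0&\bar z_j\\-z_j&0\end{pmatrix}^{-1}
  =\begin{pmatrix}z_j&0\\0&\bar z_j\end{pmatrix}.
\]
Hence the product multiplies each $v_j$ by $z_j$, multiplies $w$ by
$\bar z_1\cdots\bar z_k=\overline{\det h}=1$, and fixes all vectors
orthogonal to these.
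\end{proof}

\subsection{A random unit vector}

Consider the torus of unit vectors
\[
  \Sigma_m:=\bigl\{w(\theta):=m^{-1/2}(e^{\ii\theta_1},\dots,e^{\ii\theta_m})
  \bigm|\theta\in\mathbb R^m\bigr\}\subset\mathbb C^m,
\]
with the Euclidean distance. Let $\sigma_m$ be the law of $w(\theta)$
for $\theta$ uniform in $[0,2\pi]^m$. This measure is invariant under
$w\mapsto zw$ for each $z\in\T$.

The next lemma is classical. A reader willing to quote L\'evy's
concentration of measure on spheres \cite{Ledoux} can skip it and use
the whole unit sphere of $\mathbb C^m$ instead of $\Sigma_m$.

\begin{lem}\label{lem:torus}
For all $m\ge1$ and $r>0$ we have $\alpha_{\Sigma_m}(r)\le2/(mr^2)$.
\end{lem}

\begin{proof}
Let $f:\Sigma_m\to\mathbb R$ be $1$-Lipschitz. The periodic function
$g(\theta):=f(w(\theta))$ is $m^{-1/2}$-Lipschitz on $\mathbb R^m$, so
$|\nabla g|^2\le1/m$ almost everywhere. Parseval's identity gives
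Wirtinger's inequality
\begin{equation}\label{eq:wirtinger}
  \Var f=\sum_{p\in\mathbb Z^m\setminus\{0\}}|\hat g(p)|^2
  \le\sum_{p\in\mathbb Z^m}|p|^2|\hat g(p)|^2
  =\E|\nabla g|^2\le\frac1m.
\end{equation}
If $\sigma_m(B)\ge1/2$ and $f$ is the distance to $B$, then $f=0$ on
$B$ and $f\ge r$ off $B_r$. Therefore
\[
  \Var f=\frac12\iint|f(w)-f(w')|^2\,d\sigma_m(w)\,d\sigma_m(w')
  \ge\frac{r^2}{2}\bigl(1-\sigma_m(B_r)\bigr).\qedhere
\]
\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
Let $X$ be the compact space on which $\SU_1(H)$ acts. For each $n$,
the $\SU(n)$-invariant regular Borel probability measures on $X$ form a
weak-$^*$ compact set. This set is nonempty, as it contains the image of
Haar measure under an orbit map. The sets decrease with $n$, so some
such measure $\mu$ is invariant under all of $G_0$.

Fix a continuous function $\varphi:X\to[0,1]$, and put
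\[
  \ell(a):=\int_X|\varphi(ax)-\varphi(x)|\,d\mu(x),\qquad a\in G_0.
\]
By the triangle inequality and the invariance of $\mu$,
\begin{equation}\label{eq:length}
  \ell(ab)\le\ell(a)+\ell(b),\qquad
  \ell(ab^{-1})=\int_X|\varphi(ax)-\varphi(bx)|\,d\mu(x).
\end{equation}
We show that $\ell(h)=0$ for every $h\in\SU(k)$.

Choose $v_j,z_j$ as in Lemma~\ref{lem:factorization}. Regard $\Sigma_m$
as a subset of the span of $e_{k+1},\dots,e_{k+m}$, and set
\[
  F_{j,x}(w):=\varphi\bigl(R_{v_j}(w)x\bigr),
  \qquad w\in\Sigma_m,\quad x\in X.
\]
By \eqref{eq:factorization} and \eqref{eq:length}, every $w\in\Sigma_m$
satisfies
\begin{equation}\label{eq:telescoping}
  \ell(h)\le\sum_{j=1}^k\int_X|F_{j,x}(w)-F_{j,x}(z_jw)|\,d\mu(x).
\end{equation}

Let $\varepsilon>0$. Since the action is continuous and $X$ is compact,
there is $r>0$ such that $|\varphi(ay)-\varphi(y)|\le\varepsilon$ for
all $y\in X$ whenever $d_1(a,I)<4r$. Taking
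$a=R_{v_j}(w)R_{v_j}(w')^{-1}$ and $y=R_{v_j}(w')x$, we see from
\eqref{eq:lipschitz} that
\[
  |F_{j,x}(w)-F_{j,x}(w')|\le\varepsilon\qquad\text{if }\|w-w'\|<r.
\]
Here $r$ does not depend on $j$, $x$ or $m$. Let $M$ be a median of
$F_{j,x}$. As $w\mapsto z_jw$ preserves $\sigma_m$, the estimate
\eqref{eq:median} and Lemma~\ref{lem:torus} give
\[
  \int_{\Sigma_m}|F_{j,x}(w)-F_{j,x}(z_jw)|\,d\sigma_m(w)
  \le2\int_{\Sigma_m}|F_{j,x}-M|\,d\sigma_m
  \le2\varepsilon+\frac{8}{mr^2}.
\]
Now integrate \eqref{eq:telescoping} over $w$. The integrands are
continuous on the compact space $\Sigma_m\times X$, so Fubini's theorem
applies and yields
\[
  \ell(h)\le k\Bigl(2\varepsilon+\frac{8}{mr^2}\Bigr).
\]
Letting $m\to\infty$ and then $\varepsilon\to0$, we get $\ell(h)=0$.

Take a point $x$ in the support of $\mu$. For each $h\in G_0$, the
continuous integrand defining $\ell(h)$ vanishes at $x$, that is,
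$\varphi(hx)=\varphi(x)$. Since $\varphi$ was arbitrary, Urysohn's lemma
gives $hx=x$. The stabilizer of $x$ is closed and contains $G_0$, so it
equals $\SU_1(H)$ by Lemma~\ref{lem:density}.
\end{proof}

\begin{rem}
Nothing was used about $\mu$ except its invariance. Thus every invariant
regular probability measure on $X$ is supported on the fixed points,
and $\SU_1(H)$ is whirly amenable in the sense of \cite{Pestov2010}.
\end{rem}

\begin{rem}
The factorization also gives a finite-dimensional estimate. Let $n>k$,
let $\nu_n$ be the Haar probability measure of $\SU(n)$, and let
$f:\SU(n)\to\mathbb R$ be $L$-Lipschitz for $d_1$. By
\eqref{eq:lipschitz} and \eqref{eq:wirtinger}, each function
$w\mapsto f(R_{v_j}(w)u)$ has variance at most $16L^2/(n-k)$ on
$\Sigma_{n-k}$. The $L^2$ version of \eqref{eq:telescoping} then gives
\[
  \int_{\SU(n)}|f(hu)-f(u)|^2\,d\nu_n(u)\le\frac{64k^2L^2}{n-k},
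  \qquad h\in\SU(k).
\]
The spectral method of \cite{CSUY} gives the sharper bound
$8kL^2/(n-k)$. The decay in $n$ is the same, and the dependence on $k$
plays no role in Theorem~\ref{thm:extreme}.
\end{rem}

\end{document}
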